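# Short Quantum Games via Approximate Transcripts

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the two main results of Gutoski's thesis *Short Quantum Games*, namely $\mathsf{QIP}\subseteq\mathsf{SQG}_*$ and $\mathsf{SQG}\subseteq\mathsf{EXP}$. Both come from one elementary lemma: a nearly consistent transcript is close to one that a prover can produce.

For the lower bound, the yes-prover sends a whole transcript, and the no-prover guesses whether the verifier has advanced it by one round. The proof uses neither parallelization, nor a complete problem, nor the diamond norm.

For the upper bound, teleportation turns the game into a quadratic function of two independent lists of matrices, and one loop of gradient steps decides the winner. No semidefinite program is solved, and no duality theorem or best-response oracle is used. The proof allows exponentially many rounds and an exponentially small gap, as in the thesis. It also gives $\mathsf{QRG}\subseteq\mathsf{EXP}$.

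## 1 Introduction

This paper simplifies the proofs of a lower bound and an upper bound on the power of short quantum games [4]. Section 1.1 describes the ideas informally and Section 1.2 fixes notation. Section 2 defines the model, reviews earlier proofs, and states the results. Section 3 proves the lemma shared by the two bounds, which occupy Sections 4 and 5. Section 6 closes with two questions.

### 1.1 Overview

In a quantum refereed game, a yes-prover and a no-prover try to steer a verifier toward opposite decisions. The game is *short* if the verifier deals once with the yes-prover and then once with the no-prover.

When only one prover is present, his behaviour is summarized by a *transcript*, which lists the verifier's state after each of his moves. Transcripts are characterized by linear equations saying that no move changes the verifier's private qubits. We use a robust form of this characterization in two ways.

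For the lower bound, we read the equations as a symmetry. Advancing every entry of a genuine transcript by one round merely shifts the list of private states. A no-prover who sees only those states cannot tell whether the verifier advanced a genuine accepting transcript. If the input should be rejected, then no such transcript exists and he can tell with noticeable advantage.

For the upper bound, the obstacle is that each prover's transcript depends on what his opponent has done. We remove this dependence by starting a fresh copy of the verifier, on half of a maximally entangled state, whenever play passes from one prover to the other. Postselected teleportation joins the pieces again. Its success probability is exponentially small, which an exponential-time algorithm can afford. The two transcripts are now independent, so we can fine each prover for violating his equations and let both follow the gradient.

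### 1.2 Notation and Standard Facts

All spaces are finite-dimensional. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The trace and Frobenius norms are $\|\cdot\|_{\mathrm{tr}}$ and $\|\cdot\|_F$, and $\langle A,B\rangle=\operatorname{tr}(A^*B)$. A list of matrices inherits the inner product and Frobenius norm of the corresponding block-diagonal matrix. Tensor products with the identity are left implicit.

Beyond basic linear algebra, we need two textbook results, both only for the lower bound.

**Fact 1.1 (Minimax [3]).** If $g$ is a real bilinear function and $\mathcal A,\mathcal B$ are nonempty compact convex subsets of finite-dimensional real spaces, then $\max_{a\in\mathcal A}\min_{b\in\mathcal B}g(a,b)=\min_{b\in\mathcal B}\max_{a\in\mathcal A}g(a,b)$.

**Fact 1.2 (Hoeffding's Inequality [9]).** Let $S$ count the successes in $k$ independent trials with success probability $q$. For $\gamma>0$, each of the events $S\ge(q+\gamma)k$ and $S\le(q-\gamma)k$ has probability at most $e^{-2\gamma^2k}$.

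## 2 Preliminaries

We first put the models of [4] into a common form, and then compare our proofs with earlier ones.

### 2.1 Formalization of Quantum Games

On input $x$, a *verifier* specifies unitary circuits $V_0,\dots,V_r$ on a space
$$\mathcal G=\mathcal M_{\rm yes}\otimes\mathcal V\otimes\mathcal M_{\rm no},$$
together with a schedule assigning each *move* $i\in\{1,\dots,r\}$ to one of the provers. Move $i$ is an arbitrary unitary $P_i$ on that prover's message space, $\mathcal M_{\rm yes}$ or $\mathcal M_{\rm no}$, and his private space, which may have any dimension. The acceptance probability is
$$\|\Pi V_rP_rV_{r-1}\cdots P_1V_0|0\rangle\|^2,$$
where $\Pi$ projects an output qubit of $\mathcal V$ onto $|1\rangle$. A *phase* is a maximal run of consecutive moves by one prover.

The verifier decides a language $L$ with *completeness error* $c=c(|x|)$ and *soundness error* $s=s(|x|)$ if the following conditions hold.

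- **Completeness.** For $x\in L$, some yes-prover achieves acceptance probability at least $1-c$ against all no-provers.
- **Soundness.** For $x\notin L$, some no-prover holds the acceptance probability to at most $s$ against all yes-provers.

An ordinary verifier is generated in polynomial time. A *strong* verifier is generated in time $2^{\mathrm{poly}(|x|)}$ but still has only polynomially many qubits. As in [4], gates come from a finite universal set whose entries can be computed to $t$ bits in time polynomial in $t$, and the verifier can flip fair coins and branch on classical bits. Polynomial-time computable error bounds are rational numbers written out in polynomial time.

The classes below use ordinary verifiers. Each requires, for every polynomially bounded, polynomial-time computable $p\ge1$, a verifier with both errors at most $2^{-p}$.

- $\mathsf{QRG}$ allows any schedule. Simultaneous moves are written consecutively, with an identity circuit between them.
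- $\mathsf{SQG}$ allows one move by the yes-prover followed by one move by the no-prover. Its subclass $\mathsf{SQG}_*$ also requires $V_0=I$.
- $\mathsf{QIP}$ gives every move to the yes-prover and requires $c=0$. This is the definition used in [4], and it is equivalent to the one with two-sided error [13].

A *double quantum interactive proof* has one yes-phase followed by one no-phase.

### 2.2 Known Results

The containment $\mathsf{QIP}\subseteq\mathsf{SQG}_*$ is due to Gutoski and Watrous [6] and is Corollary 3.8 of [4]. Their proof starts from the completeness of the close-images problem, which rests on the parallelization and amplification theorems of Kitaev and Watrous [13]. It then constructs a measurement separating two convex sets of states, and reduces the error using multiplicativity of the diamond norm. Jain [10] obtained such a measurement from the minimax theorem.

The containment $\mathsf{SQG}\subseteq\mathsf{EXP}$ is due to Gutoski [5]. Its full form, Theorem 4.17 of [4], covers double quantum interactive proofs with a strong verifier and an exponentially small gap. The proof runs the ellipsoid method with a separation oracle that solves a semidefinite program and reconstructs the provers' unitaries.

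Two later approaches are relevant.

- Gutoski and Watrous [7] proved $\mathsf{QRG}=\mathsf{EXP}$. They characterize the Choi matrices of multi-round strategies, express the value of the game as a semidefinite program, and invoke a general solver. These matrices grow exponentially with the number of rounds, so this does not directly give the full form of Theorem 4.17.
- Gutoski and Wu [8] proved that double quantum interactive proofs with an ordinary verifier and an inverse-polynomial gap characterize $\mathsf{PSPACE}$, extending $\mathsf{QIP}=\mathsf{PSPACE}$ [11]. They penalize inconsistent transcripts, round them using the Bures angle, and nest two matrix multiplicative weights algorithms. The inner algorithm computes the no-prover's best responses. Their method also handles the parameters of Theorem 4.17 in exponential time, and it is the closest precedent for ours.

### 2.3 Contributions of this Paper

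We prove the following two theorems from the definitions.

**Theorem 2.1 (Lower Bound).** $\mathsf{QIP}\subseteq\mathsf{SQG}_*$.

**Theorem 2.2 (Upper Bound).** Let $c,s:\mathbb N\to[0,1]$ be polynomial-time computable with $1-c(n)-s(n)>0$ for all $n$. If a strong verifier with polynomially many phases decides $L$ with errors $c$ and $s$, then $L\in\mathsf{EXP}$.

A phase may contain exponentially many moves. Theorem 2.2 therefore contains all three upper bounds of [4]:

- One phase gives Theorem 4.8, the strong form of $\mathsf{QIP}\subseteq\mathsf{EXP}$.
- Two phases give Theorem 4.17, and in particular $\mathsf{SQG}\subseteq\mathsf{EXP}$.
- Polynomially many moves give Theorem 4.11 on $\mathsf{QRG}$, with $\mathsf{EXP}$ in place of $\mathsf{NEXP}$, as in [7].

We do not recover the polynomial-space bound of [8].

The individual tools are not new. Transcripts are Kitaev's [12], and penalizing and rounding them is due to Wu [17] and Gutoski and Wu [8]. Lemma 3.1 combines Uhlmann's argument [16] with the Powers–Størmer inequality [15]. Sending all snapshots at once goes back to [13], the guessing game to [6], and our use of minimax to [10]. Liu [14] recently used a related shift by one round, applied to sum-check claims. Feeding a prover halves of entangled pairs is the Choi representation used in [7], and postselected teleportation [2] was applied to provers in [1]. The gradient analysis is Zinkevich's [18].

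The simplification comes from two constructions. The channels of Section 4.1 are built directly from a many-round verifier, and the resulting game is amplified by Hoeffding's inequality alone. The decoupling of Section 5.1 uses entangled pairs only at the boundaries of phases. It lets the same transcript lemma serve both provers, which removes the inner optimization of [4, 8] and the characterization of strategies in [7].

## 3 Approximate Transcripts

This section shows that small violations of the transcript equations have small effects. We begin with a single move.

**Lemma 3.1 (Aligning Purifications).** Let $v,w\in\mathcal F\otimes\mathcal K$ with $\dim\mathcal K\ge\dim\mathcal F$, and put $A=\operatorname{tr}_{\mathcal K}(vv^*)$ and $B=\operatorname{tr}_{\mathcal K}(ww^*)$. Some unitary $U$ on $\mathcal K$ satisfies
$$\|v-Uw\|^2\le\|A-B\|_{\mathrm{tr}}.$$

*Proof.* View $v$ and $w$ as matrices with rows indexed by a basis of $\mathcal F$, so that unitaries on $\mathcal K$ act by right multiplication. Polar decomposition gives $v=\sqrt A\,S$ and $w=\sqrt B\,S'$, where $S$ and $S'$ have orthonormal rows. Choose a unitary taking $S'$ to $S$. The remaining distance is $\|D\|_F$, where $D=\sqrt A-\sqrt B$.

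Put $C=\sqrt A+\sqrt B$, so that $A-B=(CD+DC)/2$ and $-C\le D\le C$. If $e_j$ is an orthonormal eigenbasis of $D$ with eigenvalues $\lambda_j$, then
$$\|A-B\|_{\mathrm{tr}}\ge\sum_j|e_j^*(A-B)e_j|=\sum_j|\lambda_j|\,e_j^*Ce_j\ge\sum_j\lambda_j^2=\|D\|_F^2.\qquad\square$$

A *one-prover system* consists of a space $\mathcal H$, a unit vector $u\in\mathcal H$, unitaries $U_0,\dots,U_{r-1}$ on $\mathcal H$, and a tensor factor $\mathcal M_i$ of $\mathcal H$ for each move $i=1,\dots,r$. A prover chooses a private space $\mathcal P$ and unitaries $P_i$ on $\mathcal M_i\otimes\mathcal P$. These produce the vectors
$$\psi_0=u\otimes|0\rangle,\qquad\psi_i=P_iU_{i-1}\psi_{i-1}.$$
His *transcript* is the list of states $\rho_i=\operatorname{tr}_{\mathcal P}(\psi_i\psi_i^*)$ for $1\le i\le r$, and $\rho_r$ is his *final state*.

For any list $X=(X_1,\dots,X_r)$ of Hermitian matrices on $\mathcal H$, put $X_0=uu^*$ and define the *defects*
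$$\Delta_i(X)=\operatorname{tr}_{\mathcal M_i}\!\left(X_i-U_{i-1}X_{i-1}U_{i-1}^*\right),\qquad1\le i\le r.$$
A transcript has zero defects, because $P_i$ acts only on $\mathcal M_i\otimes\mathcal P$. The converse holds approximately.

**Lemma 3.2 (Rounding).** Let $0\le\delta\le1/r$. Suppose that $X_1,\dots,X_r$ are positive semidefinite and $\|\Delta_i(X)\|_{\mathrm{tr}}\le\delta^2$ for all $i$. Then some prover's final state satisfies $\|X_r-\rho_r\|_{\mathrm{tr}}\le3r\delta$.

*Proof.* Take $\dim\mathcal P=\dim\mathcal H$. Choose purifications $v_i\in\mathcal H\otimes\mathcal P$ of the $X_i$, with $v_0=\psi_0$. After tracing out $\mathcal M_i\otimes\mathcal P$, the vectors $v_i$ and $U_{i-1}v_{i-1}$ give matrices that differ by $\Delta_i(X)$. Lemma 3.1 supplies a unitary $P_i$ on $\mathcal M_i\otimes\mathcal P$ with $\|v_i-P_iU_{i-1}v_{i-1}\|\le\delta$.

For this prover, $\|v_i-\psi_i\|\le\delta+\|v_{i-1}-\psi_{i-1}\|$, and hence $\|v_r-\psi_r\|\le r\delta\le1$. It follows that
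$$\|X_r-\rho_r\|_{\mathrm{tr}}\le\|v_rv_r^*-\psi_r\psi_r^*\|_{\mathrm{tr}}\le\|v_r-\psi_r\|\,(\|v_r\|+1)\le3r\delta.\qquad\square$$

## 4 A Lower Bound for Short Quantum Games

Here we prove Theorem 2.1. Section 4.1 builds two channels from a quantum interactive proof, and Section 4.2 asks the no-prover to tell them apart.

### 4.1 Advancing a Transcript

Let $L\in\mathsf{QIP}$. Fix a verifier $V_0,\dots,V_r$ on $\mathcal M\otimes\mathcal V$ with completeness error $0$ and soundness error $1/2$. This is a one-prover system with $u=|0\rangle$, $U_i=V_i$ and $\mathcal M_i=\mathcal M$.

We define two channels whose input consists of registers $\mathsf X_1,\dots,\mathsf X_r$, each a copy of $\mathcal M\otimes\mathcal V$.

- **$Q_0$ advances.** It prepares another register $\mathsf X_0$ in the state $|0\rangle$ and applies $V_i$ to $\mathsf X_i$ for $i=0,\dots,r$. It outputs the $\mathcal V$-parts of $\mathsf X_0,\dots,\mathsf X_{r-1}$, followed by the output qubit of $\mathsf X_r$.
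- **$Q_1$ does not advance.** It outputs the $\mathcal V$-parts of $\mathsf X_1,\dots,\mathsf X_r$, followed by a fresh qubit in the state $|1\rangle$.

Both channels have polynomial-size circuits, and both outputs have $r+1$ slots. Put $\gamma=1/(512r^2)$.

**Lemma 4.1 (Distinguishability).** If $x\in L$, then $Q_0(\rho)=Q_1(\rho)$ for some state $\rho$. If $x\notin L$, then there is a matrix $0\le A\le I$ such that
$$\langle A,Q_0(\rho)-Q_1(\rho)\rangle\ge4\gamma\quad\text{for every state }\rho.$$

*Proof.* If $x\in L$, take $\rho=\rho_1\otimes\cdots\otimes\rho_r$ for the transcript of a prover who is accepted with certainty. Both outputs are then products over the slots. The first $r$ slots agree because the defects vanish, and the last slot is $|1\rangle$ in both cases.

Now let $x\notin L$ and put $\delta=1/(8r)$. Suppose that some state $\rho$ satisfies $\|Q_0(\rho)-Q_1(\rho)\|_{\mathrm{tr}}\le\delta^2$, and let $X_i$ be its marginal on $\mathsf X_i$. Partial traces do not increase the trace norm. Restricting to slot $i\le r$ therefore gives $\|\Delta_i(X)\|_{\mathrm{tr}}\le\delta^2$, and restricting to the last slot gives $\langle V_r^*\Pi V_r,X_r\rangle\ge1-\delta^2$. By Rounding (Lemma 3.2), some prover is accepted with probability at least $1-\delta^2-3r\delta>1/2$. This contradicts soundness.

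Every state $\rho$ thus satisfies
$$\max_{0\le A\le I}\langle A,Q_0(\rho)-Q_1(\rho)\rangle=\tfrac12\|Q_0(\rho)-Q_1(\rho)\|_{\mathrm{tr}}\ge\delta^2/2=4\gamma.$$
By Minimax (Fact 1.1), a single $A$ works for all $\rho$. $\square$

### 4.2 The Game

*Proof of Theorem 2.1.* Given a target error $2^{-p}$, put $k=p/\gamma^2$. The verifier in Figure 1 runs in polynomial time and sends nothing to the yes-prover.

---

1. Receive $k$ blocks from the yes-prover, each an input for $Q_0$ and $Q_1$.
2. Flip private coins $b_1,\dots,b_k$. Apply $Q_{b_j}$ to block $j$, and send the $k$ outputs to the no-prover.
3. Receive $k$ classical guesses. Reject if at least $(\frac12+\gamma)k$ of them match the corresponding coins, and accept otherwise.

---

*Figure 1: A short quantum game for $L\in\mathsf{QIP}$.*

If $x\in L$, the yes-prover sends $k$ copies of the state from Lemma 4.1. The state that the no-prover receives is then independent of the coins. Whatever he does, the number of correct guesses is binomial with success probability $1/2$. By Fact 1.2, the verifier rejects with probability at most $e^{-2\gamma^2k}\le2^{-p}$.

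If $x\notin L$, the no-prover measures each output with $\{A,I-A\}$ and guesses $0$ on the first outcome. The operations for different blocks act on disjoint registers, so we may regard them as performed in order. Conditioned on all earlier coins and guesses, block $j$ is in some state $\rho$ and $b_j$ is uniform. This holds even if the yes-prover entangled the blocks. Guess $j$ is therefore correct with conditional probability
$$\tfrac12+\tfrac12\langle A,Q_0(\rho)-Q_1(\rho)\rangle\ge\tfrac12+2\gamma.$$
The number of correct guesses thus stochastically dominates a binomial variable with success probability $\frac12+2\gamma$. By Fact 1.2, the verifier accepts with probability at most $2^{-p}$. $\square$

## 5 An Upper Bound for Short Quantum Games

Here we prove Theorem 2.2. We separate the provers in Section 5.1, replace their transcript equations with penalties in Section 5.2, and solve the resulting game in Section 5.3. Section 5.4 treats finite precision, and Section 5.5 assembles the proof.

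Fix the input $x$. Let $d=\dim\mathcal G$ and let $m$ be the number of phases. We may assume that both provers move, by appending a move that the verifier ignores.

### 5.1 Separating the Provers

**Lemma 5.1 (Decoupling).** There are one-prover systems on spaces $\mathcal H_{\rm yes}$ and $\mathcal H_{\rm no}$, whose provers are exactly the yes-provers and the no-provers of the game, and a positive semidefinite matrix $E$, with the following property. Provers with final states $\rho$ and $\sigma$ in these systems have acceptance probability
$$\langle E,\rho\otimes\sigma\rangle$$
in the game. Both dimensions, and $\|E\|$, are at most $d^{2m}$.

*Proof.* Let $T_j$ be the product of the operators $P_iV_{i-1}$ over the moves $i$ of phase $j$, in temporal order. The game accepts with probability $\|\Pi V_rT_m\cdots T_1|0\rangle\|^2$.

Take copies $\mathcal G_1,\dots,\mathcal G_m$ and $\mathcal R_2,\dots,\mathcal R_m$ of $\mathcal G$. Start $\mathcal G_1$ and the private spaces in $|0\rangle$. Start each $\mathcal R_j\otimes\mathcal G_j$ in
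$$\phi=d^{-1/2}\sum_{l=1}^d e_l\otimes e_l,$$
where $e_l$ is the standard basis. Apply $T_1,\dots,T_m$ in order, with $T_j$ acting on $\mathcal G_j$ and the private space of the prover who owns phase $j$.

Let $\mathcal H_{\rm yes}$ be the tensor product of the spaces $\mathcal G_j$ and $\mathcal R_j$ belonging to the yes-prover's phases. On this space he faces a one-prover system: for his move $i$ in phase $j$, the preceding unitary is $V_{i-1}$ on $\mathcal G_j$, and the message space is the copy of $\mathcal M_{\rm yes}$ in $\mathcal G_j$. Define $\mathcal H_{\rm no}$ likewise. The two systems start in a product state and never interact, so they end in the state $\rho\otimes\sigma$.

To recover the game, contract each pair $\mathcal G_{j-1}\otimes\mathcal R_j$ with $\phi^*$. This contraction commutes with $T_j,\dots,T_m$, so it may be performed just before $T_j$. The teleportation identity
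$$(\phi^*\otimes I)(v\otimes\phi)=v/d$$
shows that it transfers the contents of $\mathcal G_{j-1}$ to $\mathcal G_j$, with a factor $1/d$. By linearity, the same holds when those contents are entangled with the private spaces. After all contractions, the vector on $\mathcal G_m$ and the private spaces is $d^{-(m-1)}T_m\cdots T_1|0\rangle$. We may therefore take
$$E=d^{2(m-1)}\Bigl(\bigotimes_{j=2}^m(\phi\phi^*)_{\mathcal G_{j-1}\otimes\mathcal R_j}\Bigr)\otimes(V_r^*\Pi V_r)_{\mathcal G_m}.\qquad\square$$

### 5.2 A Quadratic Game

Let $N$ be the least integer exceeding $d^{2m}$, $r$, the verifier's number of gates, and $16/(1-c-s)$. The hypotheses of Theorem 2.2 give $N\le2^{\mathrm{poly}(|x|)}$, so it suffices to decide the game in time $N^{O(1)}$.

Suppose that the yes-prover has $a$ moves and the no-prover has $b$ moves. Let $\mathcal X$ be the set of lists $(X_1,\dots,X_a)$ of matrices on $\mathcal H_{\rm yes}$ with $0\le X_i\le I$. Let $\mathcal Z$ be the analogous set of lists $(Z_1,\dots,Z_b)$ on $\mathcal H_{\rm no}$. Write $\Delta(X)$ and $\Delta'(Z)$ for the lists of defects in the two systems, and define
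$$f(X,Z)=\langle E,X_a\otimes Z_b\rangle-N^{15}\|\Delta(X)\|_F^2+N^{15}\|\Delta'(Z)\|_F^2.$$
Defects are affine functions, so $f$ is a quadratic polynomial that is concave in $X$ and convex in $Z$.

**Lemma 5.2 (Penalties Preserve the Gap).** If $x\in L$, then some $X\in\mathcal X$ satisfies $f(X,Z)\ge1-c-3/N$ for all $Z\in\mathcal Z$. If $x\notin L$, then some $Z\in\mathcal Z$ satisfies $f(X,Z)\le s+3/N$ for all $X\in\mathcal X$.

*Proof.* Let $x\notin L$, and let $Z$ be the transcript of a no-prover witnessing soundness. Then $\Delta'(Z)=0$ and $Z_b$ is a state. For any $X\in\mathcal X$, the first term of $f$ is at most $\|E\|\operatorname{tr}(X_a)\le N^2$. Hence $f(X,Z)\le0$ whenever $\|\Delta(X)\|_F^2\ge N^{-13}$.

Otherwise, each defect of $X$ has trace norm at most $\sqrt N\cdot N^{-13/2}=N^{-6}$. Rounding (Lemma 3.2) with $\delta=N^{-3}$ gives a yes-prover whose final state $\rho$ satisfies $\|X_a-\rho\|_{\mathrm{tr}}\le3N^{-2}$. By Decoupling (Lemma 5.1),
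$$f(X,Z)\le\langle E,\rho\otimes Z_b\rangle+3N^{-2}\|E\|\le s+3/N.$$

For $x\in L$, let $X$ be the transcript of a yes-prover witnessing completeness. The first term of $f$ is nonnegative, so $f(X,Z)\ge N^2$ whenever $\|\Delta'(Z)\|_F^2\ge N^{-13}$. Otherwise, rounding $Z$ in the same way gives $f(X,Z)\ge1-c-3/N$. $\square$

### 5.3 Following the Gradient

The number $\Lambda=N^{18}$ bounds the diameters of $\mathcal X$ and $\mathcal Z$, and the Frobenius norms of $\nabla_Xf$ and $\nabla_Zf$ on $\mathcal X\times\mathcal Z$. Indeed, the diameters are at most $N$, and the first term of $f$ contributes at most $N^{5/2}$ to either gradient. The linear map $(X_0,\dots,X_a)\mapsto\Delta(X)$ has norm at most $2\sqrt N$, and its argument has norm at most $2N$. The penalty thus contributes at most $16N^{17}$, and $N\ge17$. The same estimates apply to $Z$. Put
$$\eta=\frac1{N\Lambda^2},\qquad T=\eta^{-2}.$$

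A gradient step may leave $\mathcal X$, so we need a way to return. For a list $A$ of Hermitian matrices, call $A^\circ\in\mathcal X$ a *correction* of $A$ if
$$\|A^\circ-X\|_F\le\|A-X\|_F+\eta^2\quad\text{for all }X\in\mathcal X.\tag{1}$$
Corrections in $\mathcal Z$ are defined in the same way.

One correction is $\operatorname{clip}(A)$, obtained by moving each eigenvalue to the nearest point of $[0,1]$. To see this, work in an eigenbasis of $A_i$. The diagonal entries of $X_i$ lie in $[0,1]$, so clipping does not increase the modulus of any entry of $A_i-X_i$. Thus $\operatorname{clip}(A)$ satisfies (1) even without the term $\eta^2$, which is reserved for roundoff.

Figure 2 gives the whole algorithm.

---

1. Set $X^1=0$ and $Z^1=0$.
2. For $t=1,\dots,T$, let $X^{t+1}$ and $Z^{t+1}$ be corrections of
$$X^t+\eta\nabla_Xf(X^t,Z^t)\qquad\text{and}\qquad Z^t-\eta\nabla_Zf(X^t,Z^t).$$
3. Estimate $\bar f=\frac1T\sum_{t=1}^Tf(X^t,Z^t)$ to within $1/N$. Accept if the estimate exceeds $(1-c+s)/2$, and reject otherwise.

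---

*Figure 2: An exponential-time algorithm for $L$.*

**Lemma 5.3 (Average Payoff).** For all $X\in\mathcal X$ and $Z\in\mathcal Z$,
$$\frac1T\sum_{t=1}^Tf(X,Z^t)-\frac4N\;\le\;\bar f\;\le\;\frac1T\sum_{t=1}^Tf(X^t,Z)+\frac4N.$$

*Proof.* Put $G^t=\nabla_Xf(X^t,Z^t)$. Since $\|X^t+\eta G^t-X\|_F\le2\Lambda$, squaring (1) gives
$$\|X^{t+1}-X\|_F^2\le\|X^t-X\|_F^2-2\eta\langle G^t,X-X^t\rangle+6\eta^2\Lambda^2.$$
By concavity, $f(X,Z^t)-f(X^t,Z^t)\le\langle G^t,X-X^t\rangle$. Summing over $t$, the squared distances telescope and we obtain
$$\frac1T\sum_{t=1}^Tf(X,Z^t)-\bar f\le\frac{\Lambda^2}{2\eta T}+3\eta\Lambda^2\le\frac4N.$$
The other inequality follows by applying the same argument to $Z$ and $-f$. $\square$

### 5.4 Roundoff Error

We check that Figure 2 can be carried out in time $N^{O(1)}$, with iterates whose entries have $O(\log N)$ bits.

Each $V_i$ is a product of at most $N$ unitary gates. Computing the gates to $O(\log N)$ bits therefore gives $V_i$ to within any fixed inverse power of $N$. The same is then true of $f$ and its gradients at an iterate, by the explicit formulas above. For a gradient step $A$, we can thus compute a Hermitian list $A'$ with $O(\log N)$-bit entries and $\|A'-A\|_F\le\eta^2/2$. Its eigenvalues lie in $[-1,2]$. Any point of $\mathcal X$ within $\eta^2/2$ of $\operatorname{clip}(A')$ is a correction of $A$, by the triangle inequality.

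To find such a point, let $h(y)=\operatorname{clip}(3y-1)$ and consider its Bernstein polynomial
$$B_k(y)=\sum_{j=0}^kh(j/k)\binom kjy^j(1-y)^{k-j}.$$
For $y\in[0,1]$, this is the expectation of $h(S/k)$, where $S$ is binomial with parameters $k$ and $y$. It therefore lies in $[0,1]$. It differs from $h(y)$ by at most $3/(2\sqrt k)$, because $h$ is $3$-Lipschitz and $S/k$ has standard deviation at most $1/(2\sqrt k)$.

Evaluate $C_i=B_k((A'_i+I)/3)$ in exact rational arithmetic. Then round the entries of $(1-2\theta)C_i+\theta I$, keeping the matrix Hermitian and changing it by at most $\theta$ in spectral norm. The resulting list lies in $\mathcal X$. If $k$ and $1/\theta$ are sufficiently large fixed powers of $N$, the list is within $\eta^2/2$ of $\operatorname{clip}(A')$, its entries need only $O(\log N)$ bits, and the computation takes time $N^{O(1)}$. Corrections in $\mathcal Z$ are computed identically.

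### 5.5 Proof of the Upper Bound

*Proof of Theorem 2.2.* Generate the verifier and run the algorithm of Figure 2. By Section 5.4 and the bound $T=N^{O(1)}$, this takes exponential time.

If $x\in L$, substituting the list $X$ from Lemma 5.2 into Lemma 5.3 gives $\bar f\ge1-c-7/N$. If $x\notin L$, substituting the list $Z$ gives $\bar f\le s+7/N$. The estimate of $\bar f$ adds at most $1/N$ to these errors. Since $8/N<(1-c-s)/2$, the algorithm decides correctly. $\square$

## 6 Conclusion

Both bounds on short quantum games follow from the stability of transcripts. The lower bound has the no-prover detect defects, and the upper bound charges for them. The second proof suggests two questions.

**Many phases.** The running time is polynomial in the number of moves but exponential in the number of phases. What is the power of a strong verifier who may alternate between the provers exponentially often?

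**Polynomial space.** Postselection makes $\|E\|$ exponentially large even for two phases, and our algorithm takes exponentially many sequential steps. Is there a way to separate the provers that avoids this loss and yields a single-loop proof of the polynomial-space bound in [8]?
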